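\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{rem}{Remark}
\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Reflection couplings and Brownian local times.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be a finite set of real numbers. Kendall asked whether two Brownian motions in a common
filtration can be made to meet at a time when their local times at all the levels of $A$ also agree.
We prove that this is always possible for two or three levels, and that it is impossible for a long
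arithmetic progression. The answer depends on the geometry of $A$: the largest subset of
$\{1,\dots,M\}$ for which such a coupling exists has $\exp\big((\log M)^{1/2+o(1)}\big)$ elements.
The couplings are built from reflections at first passage times.
\end{abstract}

\section{Introduction and main results}

Couplings which bring together two Brownian motions along with some functionals of their paths go back to
Ben Arous, Cranston and Kendall \cite{bck}. By a {\it co-adapted coupling} we mean a pair $(X,X')$
of real Brownian motions with respect to one and the same filtration. Denote by $L^a$ and $L'^a$ their
local times at level $a$, normalized as occupation densities. Given a finite set $A\subset\R$ and an
initial discrepancy $d\in\R^A$, put
\[D^a_t=d^a+L'^a_t-L^a_t\,,\qquad a\in A,\ t\ge0\,.\]
We say that the coupling {\it succeeds} if $X_t=X'_t$ and $D_t=0$ at some finite time $t$.

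\begin{definition}
The set $A$ is couplable if, for all starting points and all $d\in\R^A$, there is a co-adapted
coupling which succeeds almost surely.
\end{definition}

This property is invariant under affine maps and is inherited by subsets.

The functionals considered in \cite{bck} are the time integral and, in the plane, the L\'evy area.
Kendall and Price \cite{kp} then coupled any finite number of iterated time integrals, and Kendall
\cite{k07} coupled all the L\'evy areas in any dimension. Local time was taken up in \cite{k15}, where
Kendall proved that a single level is couplable and found the optimal co-adapted coupling. In the
conclusion of that paper he asked whether the local times at two or more levels can be coupled
simultaneously. The difficulty is that the correction of one local time disturbs the others.
To our knowledge, no set with more than one point has been treated so far.

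We approach this question through reflections at first passage times. Chaumont and Vostrikova \cite{cv} studied the reflections
\[\Theta^a(\omega)_t=\omega_t\ind_{\{t\le T_a\}}+(2a-\omega_t)\ind_{\{t>T_a\}}\,,\qquad
T_a=\inf\{t:\omega_t=a\}\,,\]
in order to characterize Ocone martingales. Their key lemma says that products of such reflections act
transitively on simple random walk paths of a given length. It is proved by correcting one
coordinate at a time: reflections bring the path to a position where this coordinate alone can be
changed, and they are undone afterwards. Some of our couplings have a similar shape, with local times as coordinates.
A first reflection separates $X$ from $X'$, the separation acts mainly on one coordinate, and another
reflection removes it.

We call {\it gaps} of $A$ the bounded components of $\R\setminus A$.

\begin{theorem}\label{main1}
There is an integer $K$ such that a finite set $A$ is couplable in each of the following cases:
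\begin{itemize}
\item[$(i)$] $A$ has at most three points.
\item[$(ii)$] The lengths of any two gaps of $A$ differ by a factor at least $K$.
\item[$(iii)$] $A=\big\{\sum_{i=0}^{p-1}\epsilon_i\lambda^i:\epsilon_i\in\{0,1\}\big\}$, where $p\ge1$ and $\lambda=K^p$.
\end{itemize}
\end{theorem}

So there are couplable sets of any cardinality. Nevertheless, the general answer to Kendall's
question is negative.

\begin{theorem}\label{main2}
There is a constant $C$ with the following property. Let $M\ge3$ and let $A$ be a set of $n$ points
whose diameter is at most $M$ times the length of its smallest gap. If
\begin{equation}\label{hyp}
\log n\ge C\sqrt{\log M\,\log\log M}\,,
\end{equation}
then $A$ is not couplable. More precisely, for each $\varepsilon>0$ there is $d\in\R^A$ such that
every co-adapted coupling with $X_0=X'_0$ succeeds with probability less than $\varepsilon$.
\end{theorem}

In particular $\{1,\dots,n\}$ is not couplable when $n$ is large. Condition (\ref{hyp}) is sharp up to the
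factor $\sqrt{\log\log M}$, since the set in Theorem \ref{main1} $(iii)$ consists of $2^p$
integers in $[0,K^{p^2})$. Indeed, if $\nu(M)$ is the largest cardinality of a couplable subset of
$\{1,\dots,M\}$, the two theorems give, for some $c>0$ and all $M\ge3$,
\[\exp\big(c\sqrt{\log M}\,\big)\le\nu(M)\le\exp\big(C\sqrt{\log M\,\log\log M}\,\big)\,.\]

Both proofs end with a question of recurrence for a controlled martingale. There we use two devices
which appear in the work of Peres, Popov and Sousi \cite{pps} on self-interacting random walks:
moving the largest coordinate to obtain recurrence, and comparing the largest eigenvalue of the
covariance with its trace to obtain transience. The main work in Theorem \ref{main2} is to
establish this comparison for all co-adapted couplings at once.

\begin{rem}
The obstruction in Theorem $\ref{main2}$ comes from co-adaptedness alone. Let $a_1<\dots<a_n$ be the
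levels, and observe $(t,L^{a_2}_t,\dots,L^{a_n}_t)$ when the local time at $a_1$, initial value included,
reaches successive integers. This gives a random walk in $\R^n$. Its step has an absolutely
continuous component, by the Ray--Knight theorem and because the time spent below $a_1$ has a density and
is independent of the excursions above $a_1$. Two such walks can be made to meet from any starting points,
see {\rm\cite{mu}}. Filling in the paths, we get an almost surely successful coupling, in general not
co-adapted, for every finite $A$.
\end{rem}

\begin{rem}
Geometric progressions show both behaviours. The set $\{q,q^2,\dots,q^n\}$ is couplable for all $n$ if
$q\ge K$. By Proposition $\ref{neg}$ below, it is not couplable if $q$ is close to $1$ and $n$ is large.
Our criteria do not decide every finite set. In particular we leave open the following question: what is
the smallest cardinality of a set which is not couplable?
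\end{rem}

In the next section we describe the elementary couplings from which all the others are assembled.
They are used in section \ref{proof1} to prove Theorem \ref{main1}. Theorem \ref{main2} is proved in
section \ref{proof2}.

\section{Reflections and cycles}\label{cycles}

\subsection{The martingale attached to an interval}

We refer to \cite{ry} for Tanaka's formula, its extensions and the Ray--Knight theorem. For a co-adapted
coupling, set $U=(X+X')/2$ and $V=X'-X$. Then
\begin{equation}\label{uv}
\br{U,V}=0\,,\qquad d\br{U}_t+\tfrac14\,d\br{V}_t=dt\,.
\end{equation}
Let $I=(a,b)$ with $a,b\in A$, and $\varphi_I(x)=(x-a)^+-(x-b)^+$. By Tanaka's formula,
\[N^I=\varphi_I(X')-\varphi_I(X)+\tfrac12(D^b-D^a)\]
is a martingale, with
\begin{equation}\label{dn}
dN^I=\big(\ind_I(X')-\ind_I(X)\big)\,dU+\tfrac12\big(\ind_I(X')+\ind_I(X)\big)\,dV\,.
\end{equation}
Say that $I$ {\it separates} at time $t$ if it contains exactly one of $X_t$ and $X'_t$. From (\ref{uv}) and (\ref{dn}),
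\begin{equation}\label{bracket}
d\br{N^I}=\ind_{\{I\text{ separates}\}}\,dt+\ind_{\{X\in I,\,X'\in I\}}\,d\br{V}\,.
\end{equation}
When $X=X'$ we have $N^I=(D^b-D^a)/2$. In particular $N^I$ vanishes when the coupling succeeds.

\subsection{Correcting one local time}

The coupling is {\it synchronous} while $dX'=dX$, so that $V$ is constant. It is a {\it mirror} coupling while
$dX'=-dX$, so that $U$ is constant. A {\it cycle} is a co-adapted coupling which starts with $X=X'$ and is
stopped at an a.s.\ finite stopping time at which $X=X'$ again. The corresponding increment of $D$ is
called the {\it step} of the cycle.

All our cycles begin with a synchronous run up to the hitting time of a prescribed point. This run does not change
$D$, so the law of the step does not depend on the starting position. Cycles can be concatenated, each of them
being chosen according to the past, and the repetition of a given cycle produces i.i.d.\ steps.

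The first cycle is Kendall's coupling \cite{k15}. We need to know that it is localized with a fixed probability.

\begin{lemma}\label{lem1}
For $a\in A$ and $\delta\in\R$, there is a cycle which adds $\delta$ to $D^a$ and which, with probability at
least $1/3$, changes no $D^b$ with $|b-a|>3|\delta|$.
\end{lemma}

\begin{proof}
We may assume that $X_0=X'_0=a=0$. Since $X$ and $X'$ can be exchanged, it is enough to subtract a given
$\delta>0$ from $D^0$. Let $\beta=\int\sgn(X)\,dX$, so that $L^0_t=-\inf_{s\le t}\beta_s$ and $|X|=\beta+L^0$. Put
\[\beta'=-\Theta^{-\delta/2}(\beta)\,.\]
This Brownian motion has the same filtration as $\beta$. It equals $-\beta$ up to the first passage time $T$ of
$\beta$ at $-\delta/2$, and $\beta+\delta$ afterwards.

Conditionally on $X$, let $X'$ have the law of a Brownian motion given that $\int\sgn(X')\,dX'=\beta'$. This is the
Yamada--Watanabe joining of two weak solutions of Tanaka's equation, see \cite{ry}, Chapter IX. Under it, $\beta$
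and $\beta'$ are Brownian motions in the joint filtration. Hence so are $X=\int\sgn(X)\,d\beta$ and
$X'=\int\sgn(X')\,d\beta'$.

Let $\mu=\sup_{s\le T}\beta_s$ and stop when $\beta$ first reaches $-\delta-\mu$. At this time $\beta'=-\mu$, and both
$\beta$ and $\beta'$ are at their running infimum. So $X=X'=0$, $L^0=\delta+\mu$ and $L'^0=\mu$, as required.
With probability $1/3$, $\beta$ reaches $-2\delta$ before $\delta$. In this case $\beta\in[-2\delta,\delta]$ and
$\beta'\in[-\delta,2\delta]$ during the whole cycle, so that $|X|$ and $|X'|$ do not exceed $3\delta$.
\end{proof}

\begin{lemma}\label{lem2}
Suppose that there is $R<\infty$ such that, from any value of $D$, one can reach $\{|D|\le R\}$ almost surely
in finitely many cycles. Then $A$ is couplable.
\end{lemma}

\begin{proof}
A mirror coupling first makes $X=X'$, and then we reach $\{|D|\le R\}$. Choose an integer $q$ such that $3R/q$ is
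smaller than the length of every gap. For each $a\in A$ in turn, apply Lemma \ref{lem1} $q$ times with $\delta$ equal to
$-1/q$ times the value that $D^a$ had on reaching $\{|D|\le R\}$. With probability at least $3^{-q|A|}$, none of these cycles
disturbs another level and we end with $D=0$. Otherwise we start again. Almost surely one of these attempts succeeds.
\end{proof}

\subsection{Two cycles with square integrable steps}

Write $A=\{a_1<\dots<a_n\}$, $I_j=(a_j,a_{j+1})$ and $g_j=a_{j+1}-a_j$.

For $u\in\R$, the {\it mirror cycle at $u$} goes synchronously to $u$ and then uses the mirror coupling
until the local time at $u$ has increased by $1$.

\begin{lemma}\label{lem3}
The step $\xi$ of the mirror cycle at $u$ is centered, and for $a,b\in A$,
\[\e(\xi^a\xi^b)=8\sgn(a-u)\sgn(b-u)\min(|a-u|,|b-u|)\,.\]
\end{lemma}

\begin{proof}
Let $\ell(x)$ be the local time at $x$ gained by $X$ in the mirror phase. Then $\xi^a=\ell(2u-a)-\ell(a)$.
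By the Ray--Knight theorem, $(\ell(u+x))_{x\ge0}$ and $(\ell(u-x))_{x\ge0}$ are independent squared Bessel processes
of dimension $0$ started from $1$. These are martingales with variance $4x$.
\end{proof}

The next cycle is designed to act on a single gap. For $k<n$ and $r\ge3g_k$, the {\it $(k,r)$-cycle} goes synchronously to
$a_k$ and then runs through three phases:
\begin{itemize}
\item[(a)] mirror coupling until $|V|=g_k$;
\item[(b)] synchronous coupling until $|U-a_k|=r$;
\item[(c)] mirror coupling until $V=0$.
\end{itemize}

\begin{lemma}\label{lem4}
The step $\xi$ of the $(k,r)$-cycle is centered and square integrable. The variances
$v_j=\Var\big((\xi^{a_{j+1}}-\xi^{a_j})/2\big)$ satisfy
\[v_k\ge rg_k\,,\qquad v_j\le 2r\min(g_j,g_k)\ind_{\{\dist(I_j,I_k)<2r\}}+6g_jg_k\,.\]
\end{lemma}

\begin{proof}
In each phase, $X$ and $X'$ are Brownian motions stopped on leaving an interval or a half-line, so their local times
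have exponential tails. The law of the cycle is invariant under the exchange of $X$ and $X'$, so $\xi$ is symmetric.

The variable $(\xi^{a_{j+1}}-\xi^{a_j})/2$ is the increment of $N^{I_j}$. Hence $v_j$ is the expected increment of
$\br{N^{I_j}}$, provided that the latter is finite. The expected local time of $X$ or $X'$ at any point is at most $g_k/2$
in phase (a) and at most $g_k$ in phase (c). Since $d\br{N^{I_j}}\le2(\ind_{I_j}(X)+\ind_{I_j}(X'))\,dt$, these
two phases contribute at most $6g_jg_k$. Phase (b) contributes
\[\int(r-|u-a_k|)^+\,h_j(u)\,du\,,\qquad h_j(u)=\big|\ind_{I_j}(u+g_k/2)-\ind_{I_j}(u-g_k/2)\big|\,.\]
The function $h_j$ has integral $2\min(g_j,g_k)$ and is supported within distance $g_k/2$ of $I_j$. This gives the upper bound.
For $j=k$ the contribution is at least $2g_k(r-3g_k/2)\ge rg_k$.
\end{proof}

\section{Proof of Theorem \ref{main1}}\label{proof1}

Parts $(ii)$ and $(iii)$ will be deduced from the following criterion.

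\begin{proposition}\label{pos}
There is an absolute constant $c_0>0$ with the following property. Suppose that there are numbers $w_k>0$ and
$r_k\ge3g_k$, $k<n$, such that for each $k<n$,
\begin{equation}\label{crit}
\sum_{j<n,\,j\ne k}\left[\frac{w_j}{w_k}\left(\min\Big(1,\frac{g_k}{g_j}\Big)\ind_{\{\dist(I_j,I_k)<2r_k\}}
+\frac{g_k}{r_k}\right)\right]^{1/4}\le c_0\,.
\end{equation}
Then $A$ is couplable.
\end{proposition}

\begin{proof}
If $G$ is a standard Gaussian variable, then $\e|1+sG|^{1/2}=1-s^2/8+o(s^2)$ as $s\to0$. Fix $s\in(0,1)$ and $\eta>0$ such that
$\e|1+sG|^{1/2}=1-4\eta$, and take $c_0=\eta/2$. For some $\varepsilon>0$, we use the linear coordinates
\[z_j=\tfrac12(w_j/g_j)^{1/2}(D^{a_{j+1}}-D^{a_j})\quad(j<n)\,,\qquad z_n=\varepsilon D^{a_n}\,.\]
To an index $k<n$ we associate the $(k,r_k)$-cycle, and to the index $n$ the mirror cycle at $a_n+r$, for some $r>0$.
Let $v_{jk}$ be the variance of the increment of $z_j$ in the cycle of index $k$. We claim that $\varepsilon$ and $r$
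can be chosen so that
\begin{equation}\label{leak}
\sum_{j\le n,\,j\ne k}(v_{jk}/v_{kk})^{1/4}\le2\eta\,,\qquad k=1,\dots,n\,.
\end{equation}
For $k<n$, Lemma \ref{lem4} and (\ref{crit}) bound the sum over $j<n$ by $6^{1/4}c_0\le\eta$, and the term $j=n$ is at most
$\eta$ if $\varepsilon$ is small. For $k=n$, Lemma \ref{lem3} gives $v_{jn}=2w_j$ for $j<n$ and $v_{nn}=8\varepsilon^2r$.
So it remains to take $r$ large.

Now let $f(z)=\sum_j|z_j|^{1/2}$. From the state $z$, choose $k$ such that $|z_k|$ is maximal and repeat the cycle of index $k$
exactly $\lfloor s^2z_k^2/v_{kk}\rfloor$ times. Call $\tilde z$ the new state. By the central limit theorem and boundedness in $L^2$,
\[\e|\tilde z_k|^{1/2}\le(1-3\eta)|z_k|^{1/2}\]
as soon as $|z_k|$ is large. For $j\ne k$, subadditivity of the square root and Jensen's inequality give
\[\e|\tilde z_j|^{1/2}\le|z_j|^{1/2}+(v_{jk}/v_{kk})^{1/4}|z_k|^{1/2}\,.\]
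With (\ref{leak}) we obtain $\e f(\tilde z)\le f(z)-\eta|z_k|^{1/2}\le f(z)-1$ for $z$ outside some bounded set. Since $f\ge0$,
the iteration of this procedure reaches that set almost surely. We conclude by Lemma \ref{lem2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
$(i)$ It is enough to consider $n=3$. Use Lemma \ref{lem1} to make $D^{a_1}=0$, and then repeat the mirror cycle at $a_1$.
By Lemma \ref{lem3}, $D^{a_1}$ stays equal to $0$, while $(D^{a_2},D^{a_3})$ performs a centered planar random walk with a finite and
nondegenerate covariance matrix. By the theorem of Chung and Fuchs \cite{cf}, such a walk, started from $0$, almost surely visits
every neighbourhood of every point of the closed group generated by the support of its step. This group contains a basis of $\R^2$,
so every point of the plane is at distance less than some constant $R$ from it. Hence the walk reaches $\{|D|\le R\}$
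from any starting point, and Lemma \ref{lem2} applies.

$(ii)$ Take $w_j=g_j^{1/2}$. Then
\[\frac{w_j}{w_k}\min\Big(1,\frac{g_k}{g_j}\Big)=\min\Big(\frac{g_j}{g_k},\frac{g_k}{g_j}\Big)^{1/2}.\]
When the $r_k$ tend to infinity, the sum in (\ref{crit}) has a limit which is at most $2\sum_{t\ge1}K^{-t/8}$. This is less than $c_0$ if $K$ is large.

$(iii)$ Let $K\ge12$. Each gap has length $\lambda^i-\sum_{l<i}\lambda^l\in[\lambda^i/2,\lambda^i]$ for some $i<p$, which we call its generation.
A gap $I_k$ of generation $i$ is the central gap of a block of $2^{i+1}$ consecutive points. This block contains $2^t$ gaps of
generation $i-t$, for $1\le t\le i$, and it is bordered by at most two gaps, of length at least $\lambda^{i+1}/2$.

Take $r_k=\lambda^{i+1}/4$ and $w_k=H^i$, where $H>1$. Only the gaps just listed can satisfy $\dist(I_j,I_k)<2r_k$.
So the sum in (\ref{crit}) is at most
\[\sum_{t\ge1}2^tH^{-t/4}+2\Big(\frac{2H^p}{\lambda}\Big)^{1/4}+2^p\Big(\frac{4H^p}{\lambda}\Big)^{1/4}
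\le\sum_{t\ge1}2^tH^{-t/4}+4\Big(\frac{16H}{K}\Big)^{p/4}.\]
Choosing first $H$ and then $K$ large, we make this less than $c_0$ for all $p\ge1$.
\end{proof}

\section{Proof of Theorem \ref{main2}}\label{proof2}

The term $6g_jg_k$ in Lemma \ref{lem4} does not decay with the distance between the two gaps: the removal of a separation is felt
at all the levels. We will show that no co-adapted coupling can avoid this, and deduce the following criterion.

\begin{proposition}\label{neg}
There is an absolute integer $\kappa\ge8$ with the following property. Let $h>0$ and let $\mathcal I$ be a family of $m\ge1$ disjoint open
intervals, with endpoints in $A$ and lengths in $[h,2h]$. Suppose that each of them is within distance $mh/\kappa$ of at least $\kappa$
members of $\mathcal I$, itself included. Put $N=(N^I)_{I\in\mathcal I}$. Then there is $R<\infty$ such that, for every co-adapted
coupling with $N_0\ne0$,
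\[\p(\text{the coupling succeeds})\le R/|N_0|\,.\]
\end{proposition}

The hypothesis holds, for instance, if $A$ has $2\kappa^2$ consecutive gaps whose lengths are within a factor $2$ of each other.

By scaling we take $h=1$. Below, $C$ denotes absolute constants. We write $C_*$ for constants which may depend on $\mathcal I$, but
not on the coupling, on the starting points or on the stopping time. Choose $b_0\ge1$ such that all the intervals of $\mathcal I$ lie in
$[-b_0,b_0]$, and let $b=3b_0+2$. For a co-adapted coupling and a bounded stopping time $\tau$, set
\[s(I)=\e\int_0^\tau\ind_{\{I\text{ separates}\}}\,dt\,,\qquad
Q=\e\int_0^\tau\ind_{\{|V|\le2,\,|X|\le b\}}\,d\br{V}\,,\]
and $\sigma=\sum_{I\in\mathcal I}\e\br{N^I}_\tau$. By (\ref{bracket}),
\begin{equation}\label{sq}
s(I)\le\e\br{N^I}_\tau\le s(I)+Q\,,\qquad I\in\mathcal I\,.
\end{equation}
We will apply It\^o's formula to functions of one variable whose derivative is Lipschitz and piecewise linear. Their arguments will be
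semimartingales with bracket $t$, which spend no time at any given point.

The first lemma says that fluctuations of $V$ are paid for by nearly all the intervals.

\begin{lemma}\label{lem5}
If $m\ge8$, then $Q\le72\,\sigma/m+C_*$.
\end{lemma}

\begin{proof}
Fix $I\in\mathcal I$, with center $c$ and length $g$. Let $F$ be symmetric about $c$, with $F(c)=0$, and such that $F'$
increases linearly from $0$ to $1$ on $[c,c+g/2]$, decreases linearly from $1$ to $0$ on $[c+g/2,c+g/2+W]$, and vanishes further to the
right. We take $W\ge1$ so large that $|F'|\ge1/2$ on $[-b-2,b+2]\setminus I$. Thus $F$ is bounded. Its second derivative equals
$2/g$ on $I$, $-1/W$ on the two adjacent intervals of length $W$, and $0$ beyond them, where $F$ takes its maximal value.

Let $Z=F(X')-F(X)$ and let $\psi$ be a smooth even convex function with $\psi''\ge1$ on $[-2,2]$ and $|\psi'|\le3$. The finite
variation part of the bounded process $\psi(Z)$ is given by
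\[\tfrac12\psi'(Z)\big(F''(X')-F''(X)\big)\,dt+\tfrac12\psi''(Z)\,d\br{Z}\,.\]
If $X$ and $X'$ are both in $I$, the first term vanishes. If both are outside $I$, it is nonnegative: indeed $F''(X')>F''(X)$ then implies
that $F(X')$ is maximal, hence that $Z\ge0$, and symmetrically. If $I$ separates, the first term is at least $-\frac92\,dt$. Therefore
\[\e\int_0^\tau\ind_{\{|Z|\le2\}}\,d\br{Z}\le9s(I)+C_*\,.\]
Suppose that $|V|\le2$, that $|X|\le b$, and that the segment between $X$ and $X'$ does not meet the closure of $I$. Then $|Z|\le2$ and, by (\ref{uv}),
\[d\br{Z}\ge\tfrac14\big(F'(X)+F'(X')\big)^2\,d\br{V}\ge\tfrac14\,d\br{V}\,.\]
A segment of length at most $2$ meets the closures of at most four members of $\mathcal I$. Summing over $I$, we get
$(m-4)Q\le36\sum_Is(I)+C_*$, and the result follows from (\ref{sq}).
\end{proof}

The second lemma is a Harnack type inequality: one interval can separate much more often than another one only if $V$ fluctuates.

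\begin{lemma}\label{lem6}
If $I,J\in\mathcal I$, $r\ge1$ and $\dist(I,J)\le r$, then
\[s(J)\le20\,s(I)+CrQ+C_*\,.\]
\end{lemma}

\begin{proof}
Let $g$ be the length of $I$. Let $\chi:\R\to[0,1]$ be smooth and even, equal to $0$ on $[0,3g/4]$ and to $1$ on $[g,\infty)$, with
$|\chi'|+|\chi''|\le C$. Write $X^\pm=U\pm|V|/2$ and $e_a=\ind_{\{X^-<a<X^+\}}$. For almost every time,
\begin{equation}\label{split}
\ind_{\{J\text{ separates}\}}\le\chi(V)\big(\ind_J(X)+\ind_J(X')\big)+\big(1-\chi(V)\big)\sum_{a\in\partial J}e_a\,.
\end{equation}

We begin with the first term. Let $I^\circ$ be the middle half of $I$, and let $J^*$ be the image of $J$ under the symmetry about the center of $I$.
The function $\ind_J+\ind_{J^*}-2|J|\,|I^\circ|^{-1}\ind_{I^\circ}$ has zero integral and zero first moment. So it is the second derivative
of a function $\Phi$ supported in $[-3b_0,3b_0]$, and $|\Phi|+|\Phi'|\le Cr$. Since $\br{X,V}=-\br{V}/2$, the finite variation part of
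$\Phi(X)\chi(V)$ is given by
\[\tfrac12\Phi''(X)\chi(V)\,dt+\tfrac12\big(\Phi(X)\chi''(V)-\Phi'(X)\chi'(V)\big)\,d\br{V}\,.\]
If $X\in I^\circ$ and $\chi(V)>0$, then $I$ separates. Moreover $2|J|/|I^\circ|\le8$. Taking expectations, we obtain
\begin{equation}\label{large}
\e\int_0^\tau\chi(V)\ind_J(X)\,dt\le8s(I)+CrQ+C_*\,.
\end{equation}
The same bound holds with $X'$ in place of $X$.

Now let $a\in\partial J$ and $a'\in\partial I$. Let $\Psi$ be a primitive of the tent function $\theta(x)=(|a-a'|-|x-a'|)^+$, and put
$Y=\Psi(X^+)-\Psi(X^-)$. This process is bounded, and $0\le Y\le Cr|V|$. By Tanaka's formula for $|V|$, its finite variation part is given by
\[\theta(U)\,d\Lambda+\tfrac12\big(\theta'(X^+)-\theta'(X^-)\big)\,dt
=\theta(U)\,d\Lambda+\tfrac12\big(e_a-2e_{a'}+e_{2a'-a}\big)\,dt\,,\]
where $\Lambda$ is the local time of $V$ at $0$. Furthermore,
\[d\br{Y,V}=\tfrac12\big(\theta(X^+)+\theta(X^-)\big)\sgn(V)\,d\br{V}\,.\]
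Since $0\le\theta\le Cr$ and $\theta$ is supported in $[-3b_0,3b_0]$, the finite variation part of $Y(1-\chi(V))$ is bounded below by
\[\tfrac12\big(1-\chi(V)\big)(e_a-2e_{a'})\,dt-Cr\ind_{\{|V|\le2,\,|X|\le b\}}\,d\br{V}\,.\]
If $e_{a'}=1$ and $\chi(V)<1$, then $|V|<g$, so $I$ separates. Hence
\begin{equation}\label{small}
\e\int_0^\tau\big(1-\chi(V)\big)e_a\,dt\le2s(I)+CrQ+C_*\,.
\end{equation}
The lemma follows from (\ref{split}), (\ref{large}) and (\ref{small}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{neg}]
Note that $m\ge\kappa\ge8$. Let $J\in\mathcal I$. Among the intervals within distance $r=m/\kappa$ of $J$, at least one satisfies
$s(I)\le\sigma/\kappa$. So (\ref{sq}) and Lemmas \ref{lem5} and \ref{lem6} give
\[\e\br{N^J}_\tau\le C\sigma/\kappa+C_*\,,\qquad J\in\mathcal I\,.\]
By (\ref{dn}), the vectors which multiply $dU$ and $dV$ in $dN$ have at most two nonzero coordinates each. As $\br{U,V}=0$, it follows that
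$\br{y\cdot N}\le2\sum_Jy_J^2\br{N^J}$ for all $y\in\R^{\mathcal I}$. Therefore, for an absolute constant $C_1\ge1$, the largest eigenvalue of
the matrix $\e\br{N}_\tau$, whose trace is $\sigma$, satisfies
\begin{equation}\label{trace}
\lambda_{\max}\big(\e\br{N}_\tau\big)\le C_1\sigma/\kappa+C_*\,.
\end{equation}
We fix $\kappa\ge12C_1$, and then $\varrho>0$ such that $\varrho^2\ge12C_*$.

Let $T$ be the first time when $|N-N_0|=\varrho$. Put $\xi=N_T-N_0$, understood as a limit on $\{T=\infty\}$, and $\pi=\p(T=\infty)$.
The vector $\xi$ is centered and bounded by $\varrho$. We apply (\ref{trace}) to $T\wedge t$ and let $t\to\infty$. This shows that the covariance
matrix $\Sigma$ of $\xi$ satisfies
\[\lambda_{\max}(\Sigma)\le\varrho^2/6\,,\qquad\text{while}\qquad\operatorname{tr}\Sigma\ge(1-\pi)\varrho^2\,.\]
Let $z=N_0$, with $|z|\ge2\varrho$. Taylor's formula and the inequality $|z|/|z+\xi|\ge1/2$ yield
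\begin{eqnarray*}
\e\left(\frac{|z|}{|z+\xi|}\,;\,T<\infty\right)&\le&
1+\frac{3\lambda_{\max}(\Sigma)-\operatorname{tr}\Sigma}{2|z|^2}+\frac{C\varrho^3}{|z|^3}-\frac\pi2\\
&\le&1-\frac{\varrho^2}{4|z|^2}+\frac{C\varrho^3}{|z|^3}\,.
\end{eqnarray*}
This is at most $1$ when $|z|\ge R$, for some $R\ge2\varrho$ which does not depend on the coupling.

Set $T_0=0$ and let $T_{i+1}$ be the first time after $T_i$ when $|N-N_{T_i}|=\varrho$. Given the past at $T_i$, the shifted pair is
again a co-adapted coupling. Hence $|N_{T_i}|^{-1}\ind_{\{T_i<\infty\}}$, stopped at the first index for which $T_i<\infty$ and $|N_{T_i}|\le R$, is a nonnegative
supermartingale. Such an index therefore exists with probability at most $R/|N_0|$. If the coupling succeeds, then the continuous process $N$
vanishes at a finite time, and the last $T_i$ before this time provides such an index.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
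It is enough to find a family $\mathcal I$ as in Proposition \ref{neg}. Indeed, if $X_0=X'_0$ and $d^a=ya$, then $N^I_0=y|I|/2$, and $y$ can be
taken as large as we wish.

We may assume that the smallest gap has length $1$. Let $P_k$ be the largest cardinality of a subset of $A$ whose points are at mutual
distances at least $2^k$. With $\ell=\lceil\log_2M\rceil+1$, we have $P_0=n$ and $P_k=1$ for $k\ge\ell$. Put
\[\gamma=\frac{\log_2n}{2\ell}\le\frac12\,.\]
If the constant in (\ref{hyp}) is large enough, then $\log n\cdot\log_2n\ge8\ell\log(8\kappa\ell)$. Since $2\le1/\gamma\le2\ell$, this implies
\begin{equation}\label{room}
\sqrt n\ge(8\kappa\ell)^{2/\gamma}\ge4\,(4\kappa/\gamma)^{1+1/\gamma}\,.
\end{equation}

Choose $k\in\{0,\dots,\ell\}$ which maximizes $2^{\gamma k}P_k$, and let $h=2^k$. Then $P_k\ge2^{-\gamma\ell}n=\sqrt n$. In particular $k<\ell$, and
\[P_{k+1}\le2^{-\gamma}P_k\,,\qquad P_{k+t}\le\max(1,2^{-\gamma t}P_k)\quad\text{for all }t\ge1\,.\]
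Take a subset of $A$ which realizes $P_k$, and let $m_0$ be the number of its gaps of length less than $2h$. If we delete the right endpoints of these
gaps, the remaining points are at mutual distances at least $2h$. Hence
\[m_0\ge P_k-P_{k+1}\ge(1-2^{-\gamma})P_k\ge\gamma P_k/2\,,\]
and $m_0\ge2\kappa$ by (\ref{room}).

Let $t=\lceil\gamma^{-1}\log_2(4\kappa/\gamma)\rceil$, so that $P_{k+t}\le m_0/(2\kappa)$. Every point of $A$ is within distance $2^th$ of a subset
which realizes $P_{k+t}$. So our $m_0$ intervals can be divided into at most $m_0/(2\kappa)$ groups, any two intervals of the same group being at distance
at most $2^{t+1}h$. Discard the groups with fewer than $\kappa$ members, and call $\mathcal I$ the family of the remaining intervals. Its cardinality
is $m\ge m_0/2\ge\gamma\sqrt n/4$. By (\ref{room}),
\[2^{t+1}\le4\,(4\kappa/\gamma)^{1/\gamma}\le\frac{\gamma\sqrt n}{4\kappa}\le\frac m\kappa\,.\]
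Thus $\mathcal I$ satisfies the hypothesis of Proposition \ref{neg}.
\end{proof}

\end{document}
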